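\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\aq}{/\!\!/}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\cl}{c_{\mathrm{left}}}
\newcommand{\crt}{c_{\mathrm{right}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{commnt}[theorem]{Comment}
\newtheorem{definition}[theorem]{Definition}

\title[Size and Degree of Trace Polynomials]{Size and Degree of $\SL(n,\C)$-Trace Polynomials of Words in a Free Group}
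\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M35; Secondary 20F10, 68W30}

\begin{document}

\begin{abstract}
The trace of a word $w$ in a rank two free group is a regular function on the $\SL(n,\C)$-character variety $\X$. A Noether normalization of $\X$ and a module basis expand it uniquely into monomials. We show, for every $n$ and every such choice, that the largest expansion of a word of length at most $L$ has $\Theta(L^{n^2-1})$ terms and $\Theta(L^{n^2})$ bits, and that expansions can be computed in time optimal up to logarithms. For $n=3$, in Lawton's coordinates, we find the degree of every word exactly. Lastly, we show that a random word has degree about $3L/4$, with $\Theta(L^8)$ terms and $\Theta(L^9)$ bits. This gives the higher rank estimates asked for by Kapovich.
\end{abstract}

\maketitle

\section{Introduction}

Traces of words in two unimodular matrices are the basic functions on character varieties. They record lengths of closed geodesics, and they are the objects one manipulates when computing with representations. Since the ring they generate is finitely generated, the trace of any word is a polynomial in finitely many coordinates. This says nothing about how large the polynomial is. Upper bounds come from counting monomials. Lower bounds are harder, since the trace identities involve signs and one must rule out cancellation. We do so by an analytic method that works for matrices of every size.

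We recall what is known. Fricke and Klein \cite{FK} showed that the trace of a word in two elements of $\SL(2,\C)$ is an integer polynomial in three traces. Horowitz \cite{Ho} studied these polynomials and found non-conjugate words that share one. Procesi \cite{P} proved that traces generate the invariants of matrices of any size, and in 2007 Lawton \cite{L} described the invariants of pairs in $\SL(3,\C)$ as a quadratic extension of a polynomial ring in eight traces. Lawton, Louder, and McReynolds \cite{LLM} then investigated whether non-conjugate words can have equal $\SL(n,\C)$-traces when $n\geq 3$. The quantitative theory is due to Kapovich \cite{K}, and concerns $n=2$. For words of length $L$ he found an exact formula for the degree and showed that it is typically about $5L/6$. He also proved exponential bounds on the coefficients, lower bounds of order $L^2$ for the number of terms and $L^3$ for the number of bits, and gave an algorithm with running time $O(L^5)$. His Problem 10.9 asks for analogues of the degree, coefficient, support, and complexity bounds when $n\geq 3$, and for their relation to trace equivalence. We know of no earlier sharp bounds in that range.

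In Section \ref{polys} we define trace polynomials for all $n$, bound them from above, and compute them. Section \ref{torus} shows that a polynomial whose modulus is concentrated on part of a torus has many large coefficients. In Section \ref{dense} we combine this with a theorem of Benoist to show that the upper bounds are attained. Section \ref{review} recalls the structure of the $\SL(3,\C)$-character variety. We use it in Section \ref{degree} to compute degrees and in Section \ref{random} to treat random words.

The outcome is as follows. For every $n\geq 2$, and in every coordinate system, the worst case among words of length at most $L$ has
$$\Theta(L^{n^2-1})\ \text{terms}\qquad\text{and}\qquad\Theta(L^{n^2})\ \text{bits},$$
and every trace polynomial can be written out in time $O(L^{n^2}\log^2L)$. For $n=3$, a cyclically reduced word of length $L$ has
$$\deg w=L-\min\{\cl(w),\crt(w)\},$$
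where $\cl$ and $\crt$ count disjoint left and right turns of $w$. Moreover, for $n=3$ the worst case is typical: outside an exponentially small proportion of words, there are $\Theta(L^8)$ exponentially large coefficients. The degree formula also yields invariants of $\SL(3,\C)$-trace equivalence. We do not decide whether non-conjugate trace equivalent words exist for $n\geq 3$.

\section{Trace Polynomials of a Free Group}\label{polys}

\subsection{Definition and Properties}
Let $\F_2$ be the free group on $a,b$. We call $a,b,a^{-1},b^{-1}$ \emph{letters}, and write $\bar x=x^{-1}$. Fix $n\geq 2$, and let $\G=\SL(n,\C)$, $\R=\mathrm{Hom}(\F_2,\G)=\G\times\G$, and $\X=\R\aq\G$. The character variety $\X$ is irreducible of dimension
$$D=n^2-1.$$
Its coordinate ring $\Q[\X]$ over $\Q$ is generated by finitely many of the functions $\tr w$, $w\in\F_2$ (see \cite{P}). Every compact subset of $\X$ is the image of a compact subset of $\R$ (see \cite{S}).

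\begin{definition}
A \emph{coordinate system} consists of algebraically independent $\theta_1,\dots,\theta_D\in\Q[\X]$ and a finite basis $\eta_1,\dots,\eta_s$ of $\Q[\X]$ as a module over $\Q[\theta]=\Q[\theta_1,\dots,\theta_D]$. The \emph{trace polynomial} of $w$ is the unique $f_w=(f_{w,1},\dots,f_{w,s})\in\Q[\theta]^s$ with
$$\tr w=\sum_j f_{w,j}(\theta)\,\eta_j.$$
\end{definition}

Every Noether normalization extends to a coordinate system. Indeed, $\Q[\X]$ is Cohen--Macaulay \cite{HR}, hence projective over $\Q[\theta]$, hence free by the Quillen--Suslin theorem. For $n=2$ the coordinates $\theta=(\tr a,\tr b,\tr ab)$, $\eta_1=1$ give the Fricke polynomial.

The \emph{height} of a fraction $p/q$ in lowest terms is $\max\{|p|,|q|\}$. The \emph{terms} of $f_w$ are the non-zero coefficients of its components. Its number of \emph{bits} is the sum of $1+\log_2(\text{height})$ over its terms, and $\|f_w\|_1$ is the sum of their absolute values. Finally, $\deg f_w$ is the largest total degree of a component. Throughout, $c$ and $C$ denote positive constants that depend only on $n$ and the coordinate system, and that may change from line to line.

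\subsection{Upper Bounds and an Algorithm}

\begin{theorem}\label{upper}
Let $w$ be a cyclically reduced word of length $L\geq 2$. Then:
\begin{enumerate}
\item $cL-C\leq\deg f_w\leq CL$;
\item $\|f_w\|_1\leq C^L$, while $\|f_{a^L}\|_1\geq e^{cL}$ for large $L$;
\item $f_w$ has at most $CL^D$ terms and at most $CL^{D+1}$ bits;
\item $f_w$ can be computed deterministically in $O(L^{D+1}\log^2L)$ bit operations.
\end{enumerate}
\end{theorem}

\begin{proof}
View words as conjugation equivariant maps from $\R$ to $n\times n$ matrices. The equivariant maps form a finite $\Q[\X]$-module. So the submodule spanned by words is generated over $\Q[\theta]$ by finitely many elements $m_1=I,m_2,\dots,m_k$. For each letter $x$, choose a matrix $M_x$ over $\Q[\theta]$ with $xm_j=\sum_i(M_x)_{ij}m_i$. Define $N$ by $\tr m_i=\sum_jN_{ji}\eta_j$. For $w=x_1\cdots x_L$ we then have
\begin{equation}\label{product}
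f_w=\text{the first column of }NM_{x_1}\cdots M_{x_L}.
\end{equation}
Let $q$ be a common denominator for $N$ and the $M_x$. By \eqref{product}, $q^{L+1}f_w$ has integer coefficients, degree at most $CL$, and norm at most $C^L$. This proves the upper bounds in (1), (2), and (3).

For (4), multiply the matrices $qM_{x_i}$ along a balanced binary tree. The entries of a product of $l$ of them have degree $O(l)$ and coefficients with $O(l)$ bits. By Kronecker substitution (see \cite{GG}), multiplying two such entries amounts to multiplying integers with $O(l^{D+1})$ bits. This costs $O(l^{D+1}\log l)$ operations \cite{HH}. Since $D\geq 3$, the top of the tree dominates the total. Reducing the $O(L^D)$ fractions by the fast Euclidean algorithm costs $O(L\log^2L)$ each.

For the lower bound in (1), take $a=\mathrm{diag}(T^{n-1},T^{n-3},\dots,T^{1-n})$ and $b=gag^{-1}$. Here $g$ is a constant matrix such that the corner entries of $g$ and $g^{-1}$ are non-zero. Each letter has degree $n-1$ in $T$, and its leading coefficient is a rank one projection. The trace of the product of these projections along $w$ is a product of corner entries. Hence
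\begin{equation}\label{length}
\deg_T\tr w=(n-1)L.
\end{equation}
The $\theta_i$ and $\eta_j$ are fixed Laurent polynomials in $T$, so $\deg f_w\geq cL-C$.

Lastly, the set of points of $\X$ where all $|\theta_i|<1$ is open and non-empty. It therefore contains a point at which the eigenvalues of $a$ have distinct moduli. At this point $|\tr a^L|$ grows exponentially and is at most $\|f_{a^L}\|_1\max_j|\eta_j|$.
\end{proof}

\section{Polynomials Concentrated on a Torus}\label{torus}

We give the unit circle total length $1$. The Tur\'an--Nazarov inequality \cite{N} states that if $p$ is a trigonometric polynomial with $t$ terms, and $I$ is an arc of length $\delta$, then
\begin{equation}\label{turan}
\sup|p|\leq(14/\delta)^{t-1}\sup_I|p|.
\end{equation}
For $r\in(0,\infty)^D$ let $\T_r=\{z\in\C^D\ |\ |z_i|=r_i\text{ for all }i\}$. Given closed arcs $I_1,\dots,I_D$, the \emph{slabs} of $\T_r$ are the sets $\{z\in\T_r\ |\ z_i/r_i\in I_i\}$.

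\begin{prop}\label{sparse}
Let $I_1,\dots,I_D$ be arcs of length $\delta$, and put $\Lambda=\log(14/\delta)$. Fix $\gamma,C_0>0$, and fix $r$ with $\log r_1\geq 13(D+2)\Lambda$. The following holds for all sufficiently large $L$. Let $f\in\Q[z_1,\dots,z_D]$ be non-zero of degree at most $C_0L$, and suppose that on every slab
$$|f|\leq e^{-\gamma L}\max_{\T_r}|f|.$$
Then at least
$$\frac12\left(\frac{\gamma L}{2(D+2)\Lambda}\right)^D$$
coefficients of $f$ have height greater than $e^{\gamma L}$.
\end{prop}

\begin{proof}
Write $f=\sum c_kz^k$, $M=\max_{\T_r}|f|$, and $b_k=c_kr^k/M$, so that $|b_k|\leq1$. Put $\epsilon=\gamma/(D+2)$ and $m=\epsilon L/(2\Lambda)$, and let
$$S_j=\{k\ |\ |b_k|\geq e^{-j\epsilon L}\},\qquad 1\leq j\leq D+1.$$
Since $\sum|b_k|\geq1$ and there are at most $(C_0L+1)^D$ terms, $S_1$ is non-empty.

Let $k\in S_j$ with $j\leq D$. We claim that the line through $k$ in any coordinate direction $i$ contains at least $m$ points of $S_{j+1}$. Consider $p(\zeta)=\sum b_l\zeta^{l_i}$, summed over the points $l$ of this line. It is a Fourier coefficient of $f/M$ with respect to the other $D-1$ variables, so $|p|\leq e^{-\gamma L}$ on $I_i$. Delete the terms with $l\notin S_{j+1}$, and suppose that $t$ terms remain. The result still has the coefficient $b_k$, and on $I_i$ it is bounded by $(C_0L+2)e^{-(j+1)\epsilon L}$. By \eqref{turan},
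$$e^{-j\epsilon L}\leq e^{\Lambda t}(C_0L+2)e^{-(j+1)\epsilon L}.$$
So $t\geq m$ for large $L$, as claimed.

Start from a point of $S_1$ and apply the claim in the directions $D,D-1,\dots,1$ in turn. We obtain at least $m^{D-1}$ distinct lines in direction $1$, each containing at least $m$ points of $S_{D+1}$.

Suppose $k\in S_{D+1}$ and $c_k$ has height at most $e^{\gamma L}$. Then $\log|c_k|\in[-\gamma L,\gamma L]$ and $\log|b_k|\in[-\gamma L,0]$. Hence $\log r^k$ lies in a fixed interval of length $3\gamma L$. A line in direction $1$ contains at most $1+3\gamma L/\log r_1$ such points, and this is at most $m/2$ for large $L$. The remaining points give at least $m^D/2$ coefficients of larger height.
\end{proof}

To apply this to trace polynomials we must compare $f_w$ with $\tr w$. Let $\Delta\in\Q[\theta]$ be the discriminant of the basis $\eta$. It is non-zero because $\Q[\X]$ is a domain of characteristic zero. If $\Delta(z)\neq0$, the fibre $\theta^{-1}(z)\subset\X$ has $s$ points $\chi$, and the matrix $(\eta_j(\chi))$ has squared determinant $\Delta(z)$. Consequently, if $\Delta$ has no zeros on $\T_r$, there is a constant $C_r$ such that
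\begin{equation}\label{compare}
C_r^{-1}\max_j|f_{w,j}(z)|\leq\max_{\chi\in\theta^{-1}(z)}|\tr w(\chi)|\leq C_r\max_j|f_{w,j}(z)|
\end{equation}
for all $z\in\T_r$ and all $w$. We will apply Proposition \ref{sparse} to a component of $f_w$ with the largest maximum on $\T_r$.

\section{Words with Large Trace Polynomials}\label{dense}

We now show that the bounds in Theorem \ref{upper}(3) are sharp.

\begin{theorem}\label{lower}
Fix $n\geq2$ and any coordinate system. For every large $L$ there is a word $w$ of length at most $L$ such that at least $cL^D$ coefficients of $f_w$ have height greater than $e^{cL}$. In particular, $f_w$ has at least $cL^D$ terms and $cL^{D+1}$ bits.
\end{theorem}

For $u\in\F_2$ and $\chi\in\X$, let $\ell_u(\chi)\geq0$ be the logarithm of the spectral radius of $u$ at $\chi$. This is a continuous function on $\X$. Call $\chi$ \emph{admissible} if every representation $\rho$ with character $\chi$ has $\Ad\circ\rho$ irreducible, and $\ell_u(\chi)>0$ for some $u$.

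The idea is to combine the functions $\ell_u$ so that the combination attains its maximum at only a few points over a torus. The next lemma makes this possible.

\begin{lemma}\label{rigid}
Let $\chi$ be admissible. There are at most $4n^2$ admissible $\chi'$ with $\ell_u(\chi')=\ell_u(\chi)$ for all $u\in\F_2$.
\end{lemma}

We first deduce the theorem, and then prove the lemma.

\subsection{Proof of the Lower Bound}

\begin{proof}[Proof of Theorem \ref{lower}]
We begin by choosing a torus. The representations with $\Ad\circ\rho$ reducible form a closed invariant subset of $\R$. Its image in $\X$ is closed, and it misses the characters of Zariski dense representations. Since $\theta:\X\to\C^D$ is finite, this image lies in $\{p(\theta)=0\}$ for some non-zero polynomial $p$. Also, $\theta_1$ is bounded on the set where all $\ell_u$ vanish, because it is a polynomial in traces.

Put $r_i=T^{\omega_i}$, where the $\omega_i$ are positive and linearly independent over $\Q$. For large $T$, one monomial of $p\Delta$ dominates the others on $\T_r$. Fix $T$ so large that this happens, that $r_1$ exceeds the bound on $\theta_1$, and that $r_1$ satisfies the hypothesis of Proposition \ref{sparse} with $\delta=1/(8n^2)$. Then $K=\theta^{-1}(\T_r)$ is a compact set of admissible points, and \eqref{compare} holds.

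Next we construct a function on $K$ with few maxima. List $\F_2$ as $u_1,u_2,\dots$, write $\ell_j=\ell_{u_j}$, and choose $\beta_j>0$ with $\sum\beta_j\max_K\ell_j^2<\infty$. Let $\chi_0$ maximize $\sum\beta_j\ell_j^2$ on $K$, and set
$$\Phi(\chi)=\sum_j\beta_j\ell_j(\chi_0)\ell_j(\chi).$$
The series converges uniformly on $K$. By the Cauchy--Schwarz inequality, $\Phi(\chi)\leq\Phi(\chi_0)$, with equality only if $\ell_j(\chi)=\ell_j(\chi_0)$ for all $j$. So by Lemma \ref{rigid}, $\Phi$ attains its maximum at no more than $4n^2$ points. For each $i$, choose a closed arc $I_i$ of length $\delta$ that misses the values of $\theta_i/r_i$ at these points.

Let $K'\subset K$ be the preimage of the union of the slabs. It is compact, and $\max_{K'}\Phi<\Phi(\chi_0)$. Truncate the series, approximate its coefficients by rationals, and clear denominators. This gives non-negative integers $k_1,\dots,k_N$ and $\gamma>0$ such that $\Psi=\sum_{j\leq N}k_j\ell_j$ satisfies
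$$\max_{K'}\Psi\leq\Psi(\chi_0)-2\gamma.$$

Finally we realize $\Psi$ by words. Let $\rho_0$ have character $\chi_0$. It is irreducible, so there is a finite set $\Gamma_0\subset\F_2$ whose image under $\rho_0$ spans all $n\times n$ matrices. For a positive integer $m$ put
$$w_m=u_1^{k_1m}g_1\,u_2^{k_2m}g_2\cdots u_N^{k_Nm}g_N,\qquad g_j\in\Gamma_0,$$
with the $g_j$ chosen as follows. Let $U_j=\rho_0(u_j)^{k_jm}$. The multilinear form
$$(Y_1,\dots,Y_N)\mapsto\tr(U_1Y_1\cdots U_NY_N)$$
takes the value $\prod\|U_j\|$ on suitable rank one matrices of norm $1$. Expanding these in terms of $\rho_0(\Gamma_0)$, we can choose the $g_j$ so that
$$|\tr w_m(\chi_0)|\geq c\prod_j\|U_j\|\geq c\,e^{m\Psi(\chi_0)}.$$

On the other hand, $K'$ is the image of a compact subset of $\R$. On that subset, unitary triangularization gives $\|\rho(u_j)^k\|\leq C(1+k)^{n-1}e^{k\ell_j}$. Therefore
$$|\tr w_m|\leq Cm^{N(n-1)}e^{m\Psi(\chi_0)-2\gamma m}\qquad\text{on }K'.$$
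The length of $w_m$ is at most $C_1m$ for a constant $C_1$, so $\deg f_{w_m}\leq Cm$. By \eqref{compare}, Proposition \ref{sparse} applies to a component of $f_{w_m}$ with $m$ in place of $L$, once $m$ is large. Taking $m=\lfloor L/C_1\rfloor$ finishes the proof.
\end{proof}

\subsection{Rigidity of Spectral Radii}
We use the following theorem of Benoist \cite{B}. Let $\Gamma$ be a Zariski dense subgroup of a Zariski connected semisimple real algebraic group, with Cartan subspace $\mathfrak{a}$. Then the closed cone generated by the Jordan projections of the elements of $\Gamma$ has non-empty interior in $\mathfrak{a}$. Applying it to a product of two representations is a standard route to length rigidity; see Dal'Bo and Kim \cite{DK}.

\begin{proof}[Proof of Lemma \ref{rigid}]
Let $\rho$ and $\rho'$ have characters $\chi$ and $\chi'$. The Lie algebra of the Zariski closure of $\rho(\F_2)$ is $\Ad\circ\rho$-invariant. It is non-zero because $\rho(\F_2)$ is infinite. So $\rho$ is Zariski dense in $\G$, and likewise $\rho'$.

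Let $\rho_1,\rho_2,\rho_3,\rho_4$ be $\rho$, its complex conjugate, $\rho'$, and its complex conjugate. Let $\mathfrak{y}\subset\mathfrak{sl}_n^{\oplus4}$ be the Lie algebra of the Zariski closure of $(\rho_1,\dots,\rho_4)(\F_2)$. It maps onto each summand. By Goursat's lemma, the four summands are partitioned into blocks, and $\mathfrak{y}$ is a direct sum of one copy of $\mathfrak{sl}_n$ for each block, embedded diagonally by automorphisms.

Suppose that no block meets both $\{1,2\}$ and $\{3,4\}$. Regard $\G$ as a real algebraic group, and let $H$ and $H'$ be the Zariski identity components of the closures of $\rho(\F_2)$ and $\rho'(\F_2)$. They are semisimple, and a finite index subgroup of $(\rho,\rho')(\F_2)$ is Zariski dense in $H\times H'$. For $v$ in a Cartan subspace of $H$ or of $H'$, let $\ell(v)$ be the logarithm of the spectral radius of $\exp v$. It is continuous, homogeneous, and positive for $v\neq0$. By hypothesis, $\ell(v)=\ell(v')$ at every point $(v,v')$ of Benoist's cone. Admissibility makes the Cartan subspace of $H$ non-zero, so the cone has an interior point with $v\neq0$. Scaling $v$ slightly while fixing $v'$ gives a contradiction.

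So some block contains $i\in\{1,2\}$ and $j\in\{3,4\}$. Since $\F_2$ normalizes $\mathfrak{y}$, an automorphism of $\mathfrak{sl}_n$ intertwines $\Ad\circ\rho_i$ and $\Ad\circ\rho_j$. Every such automorphism is inner up to $Y\mapsto-Y^{t}$. Hence, up to conjugation, $\rho'$ is obtained from $\rho$ by possibly taking the complex conjugate, possibly taking the dual, and multiplying by one of the $n^2$ homomorphisms from $\F_2$ to the center of $\G$.
\end{proof}

\begin{commnt}
By Theorem \ref{lower}, any algorithm that writes out $f_w$ needs time at least $cL^{n^2}$ in the worst case. So the algorithm of Theorem \ref{upper} is optimal up to the factor $\log^2L$.
\end{commnt}

\section{The $\SL(3,\C)$-Character Variety}\label{review}

For the rest of the paper $n=3$, so $D=8$. Here there is a natural coordinate system, and we can say much more.

\subsection{Lawton's Coordinates}
Write $t_u=\tr u$. Let $\theta$ consist of the eight functions
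$$t_a,\ t_{\bar a},\ t_b,\ t_{\bar b},\ t_{ab},\ t_{\bar a\bar b},\ t_{a\bar b},\ t_{\bar ab},$$
and let $t_+=\tr(ab\bar a\bar b)$ and $t_-=\tr(ba\bar b\bar a)$.

\begin{theorem}[Lawton \cite{L}]\label{lawton}
The eight functions $\theta$ are algebraically independent, and $1,t_+$ is a basis of $\Q[\X]$ over $\Q[\theta]$. The product $t_+t_-$ is a polynomial in $\theta$ of degree $6$, and
\begin{align*}
t_++t_-={}&t_at_{\bar a}t_bt_{\bar b}-t_at_bt_{\bar a\bar b}-t_{\bar a}t_{\bar b}t_{ab}-t_at_{\bar b}t_{\bar ab}-t_{\bar a}t_bt_{a\bar b}\\
&+t_at_{\bar a}+t_bt_{\bar b}+t_{ab}t_{\bar a\bar b}+t_{a\bar b}t_{\bar ab}-3.
\end{align*}
\end{theorem}

We write $f_w=(p_w,q_w)$ in this coordinate system. The discriminant is $\Delta=(t_+-t_-)^2$. Let $w^\rev$ be the word $w$ read backwards. Transposing $a$ and $b$ fixes $\theta$, exchanges $t_+$ and $t_-$, and carries $\tr w$ to $\tr w^\rev$. Thus
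\begin{equation}\label{two}
\tr w=p_w+q_wt_+,\qquad\tr w^\rev=p_w+q_wt_-.
\end{equation}

The next fact is not new in substance, since Nakamoto \cite{Na} described the invariants of two $3\times3$ matrices over $\Z$. We include a short proof.

\begin{lemma}\label{integral}
The polynomials $p_w$ and $q_w$ have integer coefficients.
\end{lemma}

\begin{proof}
Suppose a prime divides the least common denominator, and let $k$ be an algebraically closed field of that characteristic. Clearing denominators and reducing gives $p,q\in k[\theta]$, not both zero, with $p+qt_+=0$ on $\SL(3,k)^2$. Transposing gives $q(t_+-t_-)=0$. But $t_+\neq t_-$, as one sees by taking $a$ diagonal and $b$ a cyclic permutation matrix. So both $p$ and $q$ vanish on $\SL(3,k)^2$.

It remains to see that $\theta:\SL(3,k)^2\to k^8$ is dominant. Let $a$ be diagonal with distinct eigenvalues. The six coordinates involving $b$ are then invertible linear combinations of the diagonal entries of $b$ and $b^{-1}$. Prescribing these entries amounts to prescribing the $b_{ii}$ and the products $b_{ij}b_{ji}$, which are generically non-zero. The condition $\det b=1$ then takes the form $Z+\alpha/Z=\beta$, with $Z=b_{12}b_{23}b_{31}$ and $\alpha\neq0$. This has a solution.
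\end{proof}

\subsection{Spectral Projections}\label{spectral}
We will work over $\C$, and also over an algebraically closed field $\K$ with a non-archimedean absolute value that is trivial on $\Q$. There will be a large parameter $T$. Over $\C$, the symbol $O(\cdot)$ hides constants independent of $T$. Over $\K$, the hidden constant is $1$.

Suppose that $a$ has eigenvalues of distinct moduli, and likewise $b$. Let $P_1,P_2,P_3$ and $Q_1,Q_2,Q_3$ be their spectral projections, in order of decreasing modulus. For a letter $x$, let $\lambda_x$ be its largest eigenvalue and $\Pi_x$ the corresponding projection. Let $\epsilon_x\lambda_x$ be its middle eigenvalue and $\Pi'_x$ the corresponding projection. Then
\begin{equation}\label{letter}
x/\lambda_x=\Pi_x+\epsilon_x\Pi'_x+\epsilon_x\epsilon_{\bar x}\Pi_{\bar x}.
\end{equation}
When one of $x,y$ is $a^{\pm1}$ and the other is $b^{\pm1}$, we call $x,y$ a \emph{mixed pair} and put $\kappa_{xy}=\tr(\Pi_x\Pi_y)$.

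\begin{lemma}\label{bounded}
Suppose that $\epsilon_x=O(T^{-1})$ for all letters, and $t_{xy}/(\lambda_x\lambda_y)=O(1)$ for all mixed pairs. Over $\K$, suppose also that $(a,b)$ is irreducible. Then
$$\kappa_{xy}=t_{xy}/(\lambda_x\lambda_y)+O(T^{-1}).$$
Moreover, we may choose a pair with the same character, and a norm on the underlying vector space, for which all $P_i$ and $Q_j$ have operator norm $O(1)$. Over $\C$ the norm is the standard one, and over $\K$ it is ultrametric.
\end{lemma}

\begin{proof}
Let $\kappa$ be the matrix $(\tr P_iQ_j)$. Let $\Theta$ be the matrix with entries $\tr(xy)/(\lambda_x\lambda_y)$, where $x$ runs through $a,1,\bar a$ and $y$ through $b,1,\bar b$, with $\lambda_1=1$. Its entries are $O(1)$. By \eqref{letter}, $\Theta=V_a\kappa V_b^{t}$, where
$$V_x=\begin{pmatrix}1&\epsilon_x&\epsilon_x\epsilon_{\bar x}\\1&1&1\\\epsilon_x\epsilon_{\bar x}&\epsilon_{\bar x}&1\end{pmatrix}=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix}+O(T^{-1}).$$
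So $\kappa=O(1)$, and the corners of $\kappa$ and $\Theta$ differ by $O(T^{-1})$.

Now put $a_0=2P_1+P_2+\frac12P_3$ and $b_0=2Q_1+Q_2+\frac12Q_3$. The $P_i$ and $Q_j$ are fixed rational polynomials in $a_0$ and $b_0$. The coordinates $\theta(a_0,b_0)$ are constants or rational linear combinations of the entries of $\kappa$, so they are $O(1)$.

Over $\C$, the character of $(a_0,b_0)$ therefore lies in a fixed compact set. Replace $(a_0,b_0)$ by a pair with the same character in a fixed compact subset of $\R$, and rebuild $a$ and $b$ from its spectral projections. This does not change the character of $(a,b)$.

Over $\K$, all traces of words in $a_0,b_0$ are integral over $\Q[\theta(a_0,b_0)]$, so they have absolute value at most $1$. These words span all matrices and the trace form is non-degenerate, so they form a bounded group. Take an ultrametric norm invariant under this group.
\end{proof}

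\section{The Degree of an $\SL(3,\C)$-Trace Polynomial}\label{degree}

Since $t_++t_-$ has degree $4$, we give $t_+$ weight $4$ and define
$$\deg w=\max\{\deg p_w,\ \deg q_w+4\}.$$
This differs from $\deg f_w$ by at most $4$.

Order the letters cyclically as $a,b,\bar a,\bar b$. A cyclically reduced word of length $L$ has $L$ pairs $xy$ of cyclically consecutive letters, which we call its \emph{turns}. A turn is \emph{left} if $y$ follows $x$ in the cyclic order, \emph{right} if $y$ precedes $x$, and \emph{straight} if $y=x$. Let $\crt(w)$ be the largest number of right turns of $w$ no two of which share a position in the word. Define $\cl(w)$ in the same way. If the maximal runs of consecutive right turns have lengths $j_1,j_2,\dots$, then
$$\crt(w)=\sum_i\lceil j_i/2\rceil,$$
except that $\crt(w)=L/2$ when every turn is right. Reversal exchanges $\cl$ and $\crt$.

\begin{theorem}\label{degthm}
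For every cyclically reduced word $w$ of length $L\geq1$,
$$\deg w=L-\min\{\cl(w),\crt(w)\}.$$
In particular, $L/2\leq\deg w\leq L$. The two bounds are attained by powers of $ab$ and of $a$, respectively.
\end{theorem}

For instance, $w=a^2b$ has one turn of each kind, so $\deg w=2$. This agrees with the identity $\tr(a^2b)=t_at_{ab}-t_{\bar a}t_b+t_{\bar ab}$. The lower bound in the theorem comes from an explicit family of representations.

\begin{lemma}\label{curve}
There is a pair $(a,b)$ in $\SL(3,\C[T,S])$ such that every cyclically reduced word $w$ of length $L\geq1$ satisfies $\deg_T\tr w=L-\crt(w)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{degthm}]
On the family of Lemma \ref{curve}, the eight coordinates have degree $1$ in $T$, and $t_\pm$ have degree at most $4$. By \eqref{two}, both $\tr w$ and $\tr w^\rev$ have degree at most $\deg w$ in $T$. So $\deg w$ is at least $L-\crt(w)$ and at least $L-\cl(w)$.

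For the opposite inequality, fix a real number $T>1$. Let $\K$ be an algebraic closure of $\Q(\theta)$, with an absolute value extending $|p|=T^{\deg p}$. The generic character is realized by an irreducible pair $(a,b)$ in $\SL(3,\K)$. By Theorem \ref{lawton}, $|t_++t_-|=T^4$ and $|t_+t_-|=T^6$. After transposing the pair if necessary, we have $|t_+|=T^4$ and $|t_-|=T^2$.

A letter $x$ has characteristic polynomial $\lambda^3-t_x\lambda^2+t_{\bar x}\lambda-1$. Its eigenvalues therefore have absolute values $T,1,T^{-1}$. Lemma \ref{bounded} applies. It gives $|\kappa_{xy}|\leq T^{-1}$ for mixed pairs, and a norm in which all spectral projections have norm $1$. In particular $\|x\|\leq T$. By \eqref{letter},
$$t_+=\lambda_a\lambda_b\lambda_{\bar a}\lambda_{\bar b}\big(\tr(\Pi_a\Pi_b\Pi_{\bar a}\Pi_{\bar b})+O(T^{-1})\big).$$
So the trace on the right has absolute value $1$. This forces $\|\Pi_x\Pi_y\|=1$ for each left turn $xy$. Since the projections have rank one,
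$$\|\Pi_x\Pi_y\|\,\|\Pi_y\Pi_x\|=|\kappa_{xy}|\,\|\Pi_x\|\,\|\Pi_y\|\leq T^{-1}.$$
Hence each right turn $yx$ has $\|\Pi_y\Pi_x\|\leq T^{-1}$, and then $\|yx\|\leq T$ by \eqref{letter}.

A cyclic permutation of $w$ is a product of $L-\crt(w)$ factors, each a letter or a right turn. Therefore $|\tr w|\leq T^{L-\crt(w)}$, and likewise $|\tr w^\rev|\leq T^{L-\cl(w)}$. Let $d=L-\min\{\cl(w),\crt(w)\}$. Subtracting the two equations \eqref{two} gives $|q_w|T^4\leq T^d$. The first of them then gives $|p_w|\leq T^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve}]
Let $J=\mathrm{diag}(1,i,-i)$ and $v=(1,1,1)^t$. For a row vector $\xi$ put $G_k=2\xi J^kv$. This depends only on $k$ modulo $4$, and $G_0-G_1+G_2-G_3=0$. Choose $\xi$, with entries of degree at most one in $T$ and $S$, so that
$$G_0=2,\qquad G_1=S,\qquad G_2=T+S-2,\qquad G_3=T.$$
Then $\sigma=2v\xi-I$ is an involution of determinant $1$. Put $a=\sigma J^2$ and $b=JaJ^{-1}$. Conjugation by $J$ permutes $a,b,\bar a,\bar b$ cyclically. It follows that
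$$\tr w=\tr(\sigma J^{k_1}\cdots\sigma J^{k_L}),$$
where $k_j$ is $1$, $2$, or $3$ according as the $j$th turn is right, straight, or left.

Expand each $\sigma$ as $2v\xi-I$. Apart from one constant term, we obtain a sum over the ways to cut the cyclic sequence of turns into consecutive blocks. A cutting with $B$ blocks contributes $(-1)^{L-B}$ times the product of the $G_k$, where $k$ is the sum of the $k_j$ over a block. Call a block \emph{heavy} if this sum is $2$ or $3$ modulo $4$. The $T$-degree of a contribution is its number of heavy blocks.

If every turn is right, a heavy block has at least two turns. The top degree is $L/2$, and it comes only from the two cuttings into pairs. These have the same sign.

Otherwise, a heavy block either contains a turn that is not right, or consists of at least two right turns from a single run. So the number of heavy blocks is at most
$$\Big(L-\sum_ij_i\Big)+\sum_i\lfloor j_i/2\rfloor=L-\crt(w).$$
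Suppose equality holds. Then each turn that is not right lies in its own heavy block, and the $i$th run contains $\lfloor j_i/2\rfloor$ further heavy blocks. Any remaining block is a single right turn from a run of odd length, and there is at most one for each such run. It contributes the factor $S$.

Let $o$ be the number of runs of odd length. The monomial $T^{L-\crt(w)}S^o$ thus arises only from cuttings with exactly $L-\crt(w)+o$ blocks, and these all have the same sign. There is at least one: cut each run into pairs and at most one single turn, and leave all other turns single. So this monomial has non-zero coefficient.
\end{proof}

Two words are \emph{$\SL(n,\C)$-trace equivalent} if their traces agree on $\X$.

\begin{corollary}
For fixed $n$, trace equivalence of words of length at most $L$ can be decided in time $O(L^{n^2}\log^2L)$. For $n\geq3$, trace equivalent cyclically reduced words have the same $\cl$ and the same $\crt$. In particular, a word with $\cl(w)\neq\crt(w)$ is not trace equivalent to its reverse.
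\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{upper}(4). For the second, a block embedding reduces us to $n=3$. The trace determines $L$ by \eqref{length}, and then $\crt$ by Lemma \ref{curve}. It also determines $\tr w^\rev$, and hence $\cl$.
\end{proof}

\section{Trace Polynomials of Random Words}\label{random}

\begin{theorem}\label{randthm}
Let $w$ be a uniformly random cyclically reduced word of length $L$, and use Lawton's coordinates.
\begin{enumerate}
\item For each $\epsilon>0$, the probability that $|\deg w-3L/4|>\epsilon L$ is exponentially small in $L$.
\item With probability at least $1-Ce^{-cL}$, at least $cL^8$ coefficients of $f_w$ exceed $e^{cL}$ in absolute value. Then $f_w$ has $\Theta(L^8)$ terms and $\Theta(L^9)$ bits.
\end{enumerate}
\end{theorem}

For (2) we can no longer design the word to suit a torus, as we did in Section \ref{dense}. Instead we choose a torus on which the growth of a typical trace can be computed.

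\subsection{The Torus}
For letters $x$ and mixed pairs $x,y$, put
$$e_x=t_{\bar x}/t_x^2,\qquad\tau_{xy}=\tau_{yx}=t_{xy}/(t_xt_y).$$
These eight monomials define a $9$-fold covering $(\C^*)^8\to(\C^*)^8$. Given a small $\nu>0$ and a large $T$, let $\T_r$ be the torus on which
$$|e_a|=2/T,\qquad|e_{\bar a}|=|e_b|=|e_{\bar b}|=1/T,\qquad|\tau_{xy}|=\nu.$$
Since $t_x^{-3}=e_x^2e_{\bar x}$, each $|t_x|$ is comparable to $T$. In this section, constants in $O(\cdot)$ may depend on $\nu$ unless we say otherwise. They never depend on $T$, on the word, or on the point of $\X$ over $\T_r$.

For a letter $x$, let $y$ be either letter such that $x,y$ is a mixed pair, and define
$$\phi_x=\frac{(1+\tau_{xy})(1+\tau_{x\bar y})-\tau_{\bar xy}(1+\tau_{x\bar y})-\tau_{\bar x\bar y}(1+\tau_{xy})}{\tau_{xy}\tau_{x\bar y}},\qquad h=-T\re\sum_xe_x\phi_x.$$
The definition of $\phi_x$ is symmetric in $y$ and $\bar y$. As a function of the arguments of the eight coordinates, $h$ does not depend on $T$.

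There are $36$ reduced words of length $3$. Call a cyclically reduced word of length $L$ \emph{balanced} if each of them occurs in it, cyclically, between $L/36-L/T^2$ and $L/36+L/T^2$ times.

\begin{lemma}\label{expansion}
Let $\nu$ be small, and let $T$ be large in terms of $\nu$. Then $\Delta$ has no zeros on $\T_r$. For each balanced word $w$ of length $L\geq3$ there is a constant $c(w)$ such that
$$\log|\tr w|=c(w)+\frac{L}{36\,T}\,h+O(L/T^2)$$
at every point of $\X$ over $\T_r$.
\end{lemma}

We postpone this computation to the end of the section.

\subsection{Proof for Random Words}

\begin{proof}[Proof of Theorem \ref{randthm}]
A uniformly random reduced word is cyclically reduced with probability at least $2/3$. Closing it up changes each statistic below by a bounded amount. So we may estimate probabilities using random reduced words. Their $L-1$ turns are independent, and each is left, right, or straight with probability $1/3$.

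Now $\crt(w)$ counts the right turns in odd-numbered positions of their runs. These have frequency
$$\sum_{k\geq0}\frac23\left(\frac13\right)^{2k+1}=\frac14.$$
Changing one turn changes $\crt$ by at most $1$, so $\crt/L$ is exponentially concentrated at $1/4$ by the bounded differences inequality. The same holds for $\cl$. Part (1) follows from Theorem \ref{degthm}.

For (2) we locate the maxima of $h$. For fixed $\tau$, the maximum of $h$ over the arguments of the $e_x$ is
$$2|\phi_a|+|\phi_{\bar a}|+|\phi_b|+|\phi_{\bar b}|,$$
and it is attained exactly when every $e_x\phi_x$ is real and negative. With absolute implied constants,
$$\tau_{xy}\tau_{x\bar y}\,\phi_x=1+\tau_{xy}+\tau_{x\bar y}-\tau_{\bar xy}-\tau_{\bar x\bar y}+O(\nu^2).$$
So this maximum equals
$$\nu^{-2}\big(5+\re(\tau_{ab}+\tau_{a\bar b}-\tau_{\bar ab}-\tau_{\bar a\bar b})+O(\nu^2)\big).$$
As $\nu\to0$, the global maxima of $h$ therefore approach a single choice of arguments. Namely, $\tau_{ab},\tau_{a\bar b},e_b,e_{\bar b}$ are positive, and $\tau_{\bar ab},\tau_{\bar a\bar b},e_a,e_{\bar a}$ are negative. This corresponds to nine choices of arguments for $\theta$.

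Choose closed arcs $I_1,\dots,I_8$ of length $1/18$ whose slabs miss these nine points. Fix $\nu$ so small that the slabs miss all maxima of $h$ and Lemma \ref{expansion} applies. Then there is $g>0$, independent of $T$, such that $h\leq\max h-g$ on the slabs.

Next fix $T$ so large that the error term in Lemma \ref{expansion} is at most $gL/(144\,T)$, and $r_1=|t_a|$ satisfies the hypothesis of Proposition \ref{sparse}. For a balanced word $w$, the values of $|\tr w|$ over the slabs are then at most $e^{-gL/(72T)}$ times its maximum over $\T_r$. By \eqref{compare}, Proposition \ref{sparse} applies to a component of $f_w$ with $\gamma=g/(100\,T)$, once $L$ is large. By Lemma \ref{integral}, the heights of the non-zero coefficients are their absolute values.

Finally, the successive subwords of length $3$ in a random reduced word form an irreducible finite Markov chain with uniform stationary distribution. By the large deviation estimate for such chains (see \cite{DZ}), $w$ is balanced outside an event of exponentially small probability. The upper bounds are in Theorem \ref{upper}.
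\end{proof}

\subsection{The Growth of a Balanced Trace}

\begin{proof}[Proof of Lemma \ref{expansion}]
We use the notation of Section \ref{spectral}. The characteristic polynomial of $x$ gives
\begin{equation}\label{eig}
\epsilon_x=e_x+O(T^{-2}),\qquad t_x=\lambda_x\big(1+\epsilon_x+O(T^{-2})\big).
\end{equation}
By Lemma \ref{bounded}, we may assume all spectral projections are bounded, and $\kappa_{xy}=\tau_{xy}+O(T^{-1})$.

Write $\Pi_x=v_x\xi_x$, with $v_x$ a unit column vector and $\xi_x$ a bounded row vector. Put $m(x,y)=\xi_xv_y$. Then $m(x,x)=1$, and $m(x,y)m(y,x)=\kappa_{xy}$ for mixed pairs. So $|m(x,y)|$ is bounded above and below whenever $xy$ is reduced.

We first check the discriminant. Let $N=t_at_{\bar a}t_bt_{\bar b}$. By \eqref{letter} and \eqref{eig},
$$t_+t_-/N^2=\tau_{ab}\tau_{a\bar b}\tau_{\bar ab}\tau_{\bar a\bar b}+O(T^{-1}).$$
By Theorem \ref{lawton}, $|(t_++t_-)/N-1|\leq4\nu+2\nu^2+O(T^{-2})$. For small $\nu$ and large $T$, these two estimates exclude $t_+=t_-$.

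Now let $w=x_1\cdots x_L$, with indices modulo $L$, and put $M_x=x/\lambda_x$. We find the dominant eigenvalue of $M_{x_1}\cdots M_{x_L}$. Let
$$B_x=\{u\ |\ \xi_xu=1,\ |u-v_x|\leq T^{-1/2}\}.$$
We have $\xi_xM_x=\xi_x$. If $xy$ is reduced and $u\in B_y$, then $M_xu/(\xi_xu)=v_x+O(T^{-1})$, and this vector lies in $B_x$. Brouwer's theorem therefore gives vectors $u_i\in B_{x_i}$ with
$$M_{x_i}u_{i+1}=\sigma_iu_i,\qquad\sigma_i=\xi_{x_i}u_{i+1},\qquad u_i=v_{x_i}+O(T^{-1}).$$
Substituting the last estimate into the first equation and using \eqref{letter}, we obtain
$$u_i=v_{x_i}+\epsilon_{x_i}\frac{\Pi'_{x_i}v_{x_{i+1}}}{m(x_i,x_{i+1})}+O(T^{-2}).$$
Hence
$$\sigma_{i-1}=m(x_{i-1},x_i)\big(1+\epsilon_{x_i}\psi(x_{i-1},x_i,x_{i+1})+O(T^{-2})\big),$$
where
$$\psi(y,x,z)=\frac{\xi_y\Pi'_xv_z}{\xi_y\Pi_xv_z}.$$
The product $\prod\sigma_i$ is an eigenvalue of $M_{x_1}\cdots M_{x_L}$, and the $|\sigma_i|$ are bounded below. Each $\Lambda^2M_x$ has norm $O(T^{-1})$. So the other two eigenvalues are smaller by a factor of at most $(C'/T)^L$, where $C'$ depends only on $\nu$. We conclude that
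\begin{equation}\label{local}
\begin{split}
\log|\tr w|=\sum_i\Big(&\log|\lambda_{x_i}|+\log|m(x_i,x_{i+1})|\\
&+\re\big(\epsilon_{x_i}\psi(x_{i-1},x_i,x_{i+1})\big)\Big)+O(L/T^2).
\end{split}
\end{equation}

It remains to average \eqref{local}. In a balanced word, each letter has frequency $1/4$, each reduced pair has frequency $1/12$, and each reduced triple has frequency $1/36$, all up to $O(T^{-2})$. Put
$$c(w)=\sum_i\log|t_{x_i}|+\frac L3\log\nu,$$
which is constant on $\T_r$. Fix a letter $x$ and a mixed pair $x,y$, and abbreviate
$$\alpha=\frac{1-\kappa_{\bar xy}}{\kappa_{xy}},\qquad\beta=\frac{1-\kappa_{\bar x\bar y}}{\kappa_{x\bar y}},\qquad\omega=\frac{1-\kappa_{\bar xy}-\kappa_{\bar x\bar y}}{\kappa_{xy}\kappa_{x\bar y}}.$$
We will use $\tr(\Pi'_x\Pi_y)=1-\kappa_{xy}-\kappa_{\bar xy}$. We collect the coefficient of $\epsilon_x$ in each of the three sums in \eqref{local}, divided by $L$.

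By \eqref{eig}, the first sum contributes $-1/4$.

The second sum is $L/12$ times the sum of the four numbers $\log|\kappa_{xy}|$, up to $O(L/T^2)$. By \eqref{letter} and \eqref{eig},
$$\frac{\tau_{xy}}{\kappa_{xy}}=1+\epsilon_x\left(\frac{\tr(\Pi'_x\Pi_y)}{\kappa_{xy}}-1\right)+\epsilon_y\left(\frac{\tr(\Pi_x\Pi'_y)}{\kappa_{xy}}-1\right)+O(T^{-2}).$$
The coefficient of $\epsilon_x$ here is $\alpha-2$, and for the pair $x,\bar y$ it is $\beta-2$. So the second sum contributes $-(\alpha+\beta-4)/12$.

In the third sum, $\psi$ vanishes if either neighbor of $x$ equals $x$. Also $\psi(y,x,y)=\alpha-1$ and $\psi(\bar y,x,\bar y)=\beta-1$. For the other two triples, let $\Pi$ range over $\Pi_x,\Pi'_x,\Pi_{\bar x}$, and put
$$A(\Pi)=\xi_y\Pi v_{\bar y},\qquad B(\Pi)=\xi_{\bar y}\Pi v_y.$$
The three values of $A$ sum to zero, and so do those of $B$. Moreover, $A(\Pi)B(\Pi)=\tr(\Pi\Pi_y)\tr(\Pi\Pi_{\bar y})$. Expanding
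$$\big(A(\Pi_x)+A(\Pi'_x)\big)\big(B(\Pi_x)+B(\Pi'_x)\big)=A(\Pi_{\bar x})B(\Pi_{\bar x})$$
gives
\begin{align*}
\psi(y,x,\bar y)+\psi(\bar y,x,y)&=\frac{\kappa_{\bar xy}\kappa_{\bar x\bar y}-\kappa_{xy}\kappa_{x\bar y}-(1-\kappa_{xy}-\kappa_{\bar xy})(1-\kappa_{x\bar y}-\kappa_{\bar x\bar y})}{\kappa_{xy}\kappa_{x\bar y}}\\
&=\alpha+\beta-\omega-2.
\end{align*}
So the third sum contributes $(2\alpha+2\beta-\omega-4)/36$.

The three contributions add up to $-(1+\alpha+\beta+\omega)/36$. Replacing $\kappa$ by $\tau$ turns $1+\alpha+\beta+\omega$ into $\phi_x$. This replacement, and that of $\epsilon_x$ by $e_x$, change \eqref{local} by $O(L/T^2)$. The lemma follows.
\end{proof}

\begin{commnt}
For $n\geq4$, Theorem \ref{lower} concerns the worst case only. We have not shown that random words attain it, and Theorems \ref{degthm} and \ref{randthm} depend on Lawton's coordinates. Nor have we determined the exact exponential growth rate of the coefficients.
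\end{commnt}

\end{document}
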